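# Flipping and shuffling holes in lozenge tilings: the elliptic theorem and its converse

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a hexagon with a triangular hole and arbitrary further holes along the three lines that bound it. We prove that flipping the triangle multiplies the tiling generating function by an explicit product, for the full four-parameter family of elliptic lozenge weights. This contains Byun's theorems on collinear holes, his three-line flipping theorem, and Lai's recent two-parameter weighted version of it. We then prove a converse: a nondegenerate weight satisfies the shuffling theorem for collinear holes only if it is, up to gauge, a limit of elliptic weights.

## 1. Introduction

### Known results

Byun [3] showed that reversing or permuting the orientations of collinear triangular holes in a hexagon changes the number of lozenge tilings by an explicit product. This explained an observation of Rosengren [14]. He also proved Ciucu's conjecture [6] that the corresponding ratio for centrally symmetric tilings is the square root of that product. Lai and Rohatgi [12] found the closely related *shuffling theorem*, with barriers and a $q$-weight; see also [4, 9].

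Two extensions are the strongest I know of.

* **Regions.** Byun's snowflake theorem [5] allows holes along all three lines bounding the flipped triangle. It implies the shuffling theorem and the bowtie theorem of Ciucu, Lai and Rohatgi [7]. It is unweighted.
* **Weights.** Lai [11] proved the snowflake theorem when a vertical lozenge in column $j$ has weight $c_1q^j+c_2q^{-j}$ and all other lozenges have weight 1. This family has two essential parameters. His formula is for a centred triangle, and he outlines a reduction for other positions.

### New results

**Theorem 1** proves the flipping formula for the elliptic weights of Schlosser [15] and Borodin, Gorin and Rains [2] (see also [1]), with the triangle in any position. These weights have four essential parameters and treat the three lattice directions equally. Lai's weight is a limit of their trigonometric degeneration. Corollaries 2 and 3 are the elliptic versions of the three theorems of [3].

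**Theorem 4** shows that this class of weights cannot be enlarged. Among all nondegenerate assignments of complex numbers to lozenges, with no assumption on their form, the shuffling theorem with barriers holds exactly for the elliptic weights and their limits.

### Credit for methods

Cutting along the rays and rescaling path determinants is Byun's strategy [5]. Lemma 5 extends identities of Condon [8], Byun [5] and Lai [10, 11]. The single-path formula (8) is Schlosser's [15] in another gauge; we reprove it. Corollary 2 could also be derived from the product formulas in [2, 15].

The weights were found in [2] by asking for product formulas for hexagons. The link between divided differences and biquadratic curves, used for Theorem 4, is an idea from the theory of elliptic grids of Spiridonov and Zhedanov [16] and Magnus [13].

## 2. Statements

### 2.1 Weights

Let $e_1,e_2,e_3$ be the unit vectors at angles $0^\circ,120^\circ,240^\circ$, parallel to the edges of the triangular lattice. We identify a lozenge with its short diagonal, which is a lattice edge. The lozenge has *type $r$* if this edge is parallel to $e_r$. Lozenges of type 1 are called *vertical*.

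A *weight* $w$ assigns a nonzero complex number to every lozenge. The weight of a tiling is the product of the weights of its lozenges, and $M(R)$ is the total weight of the tilings of $R$.

Let $[x]=\sigma(\delta x)$, where $\sigma$ is a Weierstrass sigma function. The degenerations $\sinh(\delta x)$ and $x$ are also allowed. Write
$$[x\pm y]=[x+y][x-y],\qquad (x)_n=[x][x+1]\cdots[x+n-1].$$
The function $[x]$ is odd and satisfies the classical identity
$$[x\pm z][y\pm v]=[x\pm y][z\pm v]+[y\pm z][x\pm v].\tag{1}$$

Fix a point $O$ and numbers $u_1,u_2,u_3$ with sum zero. The **elliptic weight** of a lozenge of type $r$ with centre $C$ is
$$[U_r(C)],\qquad\text{where } U_r(C)=u_r+2\langle C-O,e_r\rangle .$$
Moving the origin to $O'$ replaces $u_r$ by $U_r(O')$. We take the parameters generic, that is, outside a countable union of proper analytic subsets. Identities extend to other values by continuity.

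A *gauge transformation* assigns a nonzero number to each unit triangle, and multiplies the weight of each lozenge by the numbers on its two halves. It multiplies the weights of all tilings of a region by one constant. It also preserves the ratio
$$\kappa(P)=\prod_{r=1}^3\frac{w(P,P+e_r)}{w(P,P-e_r)}$$
at each lattice vertex $P$.

Working strip by strip, we can gauge any weight to a *normal form*: all non-vertical lozenges, and one chosen vertical lozenge on each horizontal line, have weight 1. Then $\kappa(P)$ is the ratio of the weights of the two vertical lozenges beside $P$. Hence $\kappa$ determines $w$ up to gauge.

For the elliptic weight,
$$\kappa(P)=\prod_{r=1}^3\frac{[U_r(P)+1]}{[U_r(P)-1]}.\tag{2}$$
We call $w$ a **limit of elliptic weights** if its $\kappa$ is the pointwise limit of a sequence of functions (2). Equivalently, the normal forms converge.

For example, take $[x]=\sinh(\delta x)$ and let $\operatorname{Re}(\delta u_2)\to\infty$ with $u_1$ fixed. Only the factor $r=1$ of (2) survives, and we get Lai's weight with $q=e^\delta$. Letting $\delta\to0$ and then all $u_r\to\infty$ gives the uniform weight.

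### 2.2 The flipping theorem

Indices $s$ are taken modulo 6. Let $d_s$ be the unit vector at angle $60s^\circ$, so that
$$(d_0,\dots,d_5)=(e_1,-e_3,e_2,-e_1,e_3,-e_2).$$

Let $T$ be a lattice triangle of side $m\ge1$. Prolonging its sides gives six rays $\rho_s$, where $\rho_s$ starts at a vertex of $T$ and has direction $d_s$. Write $(s,i)$ for the $i$-th unit segment of $\rho_s$.

Choose integers $N_s\ge0$ with $N_s\le N_{s-1}+N_{s+1}$. Let $H\supseteq T$ be the hexagon whose side with outer normal $d_s+d_{s+1}$ is $N_s$ lattice rows away from $T$. As noted in Section 4, the inequality excludes only regions without tilings.

Let $\mathcal U,\mathcal D$ be any sets of segments $(s,i)$ with $i\le\min(N_{s-1},N_s)$. Remove from $H$:

* the triangle $T$;
* the up-pointing unit triangle on each segment of $\mathcal U$;
* the down-pointing unit triangle on each segment of $\mathcal D$.

The removed unit triangles are called *dents*. Runs of dents give larger triangular holes, up to forced lozenges. If two dents coincide, or a dent lies outside $H$, the region is deemed to have no tilings.

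Call the region $R$ when $T$ points up. Call it $R'$ when $T$ points down, with the same $m,N_s,\mathcal U,\mathcal D$. Give both regions the elliptic weight with the same parameters and with $O$ at the centre of $T$.

For a set $Z$ of ray segments, let $M(R;Z)$ be the total weight of the tilings whose lozenges cross the rays exactly at $Z$. If $d_s=\epsilon e_r$ with $\epsilon=\pm1$, put
$$\phi_s(i)=\prod_{j=i}^{i+m-1}[j]\,[u_r+\epsilon j],\qquad 
\Omega_s=\prod_{i=1}^{N_s}\frac{\phi_s(i)\,\phi_{s+1}(i)}{(i)_m}.$$

**Theorem 1.** *For every $Z$ we have $M(R';Z)=K\,M(R;Z)$, where*
$$K=\frac{\Omega_1\Omega_3\Omega_5}{\Omega_0\Omega_2\Omega_4}\cdot
\frac{\prod_{(s,i)\in\mathcal D}\phi_s(i)}{\prod_{(s,i)\in\mathcal U}\phi_s(i)}.\tag{3}$$
*In particular, $M(R')=K\,M(R)$.*

Since $K$ does not depend on $Z$, the last identity survives if we place the same barriers, or the same extra weights, on the ray segments of both regions.

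If all $N_s$ are equal, the $\Omega_s$ cancel. Deleting the factors that contain $u_2$ or $u_3$ then leaves the product in [11].

### 2.3 Collinear holes

Take a horizontal lattice segment of length $L$, the *baseline*. Number its unit segments $1,\dots,L$ from the left, and let $O$ be its left end. Form a hexagon from a trapezoid of height $k$ above it and a trapezoid of height $l$ below it, both with the baseline as long side.

Let $V_{k,l}(X,Y)$ be this hexagon with up-pointing dents at the positions $X$ and down-pointing dents at the positions $Y$, where $k-|X|=l-|Y|$. Runs of dents at the ends of the baseline give all the hexagons of [3].

A *shuffle* of $(X,Y)$ is a pair $(X',Y')$ with the same union, the same intersection, and $|X'|=|X|$. For these regions $Z$ denotes the set of lozenges crossing the baseline. It is *admissible* if it avoids $X\cup Y$ and has $k-|X|$ elements. Put
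$$\Delta(S)=\prod_{\substack{i,j\in S\\ i<j}}[j-i][u_1+i+j-1],\qquad
\gamma(x)=\prod_{i=1}^{x-1}\frac{[u_2+k-i][u_2-l-i]}{[u_3-k-i][u_3+l-i]}.$$

**Corollary 2.** *For each admissible $Z$, the quotient*
$$\frac{M(V_{k,l}(X,Y);Z)}{\Delta(X)\,\Delta(Y)\prod_{x\in X}\gamma(x)}$$
*is invariant under shuffles.*

This extends [3, Theorem 2.3]. Formula (9) below also covers changes of $|X|$, and iterating it extends [3, Theorem 2.1].

For a positive weight, let $M_\odot(R)$ be the sum of the square roots of the weights of the centrally symmetric tilings of $R$.

**Corollary 3.** *Let $R_1=V_{k,k}(X,Y)$ and a shuffle $R_2$ of it both be centrally symmetric. Let $w$ be a limit of elliptic weights that is positive and centrally symmetric on the hexagon. If $M_\odot(R_1)\neq0$, then*
$$\frac{M_\odot(R_2)}{M_\odot(R_1)}=\sqrt{\frac{M(R_2)}{M(R_1)}}.$$

The case $w=1$ gives [3, Theorem 2.4].

Here is an elliptic example. Put $O$ at the centre of the hexagon, and let $\delta u_r=\omega_r$ be the three half-periods, chosen with sum zero. The functions $\sigma_r(y)=e^{-\eta_ry}\sigma(y+\omega_r)/\sigma(\omega_r)$ are even, where $\eta_r=\sigma'(\omega_r)/\sigma(\omega_r)$. Since $\sum\eta_r=0$, the weight $\sigma_r(2\delta\langle C-O,e_r\rangle)$ has the ratios (2). It is positive on the hexagon when the period lattice is rectangular and $\delta$ is small and real.

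### 2.4 The converse

Call a weight *nondegenerate* if every trapezoid of height $k$ with $k$ dents on its long side, in any position and orientation, has nonzero generating function.

Positive weights are nondegenerate. So are generic elliptic weights for any fixed $\sigma$: each generating function is analytic in $(\delta,u_1,u_2)$, and it is not identically zero because the uniform weight is a limit.

A nondegenerate weight has the **shuffling property** if
$$M(V_{k,l}(X',Y');Z)\big/M(V_{k,l}(X,Y);Z)$$
is independent of the admissible set $Z$. This is required for all such regions and all shuffles, with the baseline anywhere on the lattice and in any of the three directions. Equivalently, the ratio of the two generating functions is unaffected by barriers on the baseline, as in [12].

**Theorem 4.** *For a nondegenerate weight $w$, the following are equivalent.*

1. *$w$ has the shuffling property.*
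2. *$w$ has the shuffling property in the special case $|Y|=|Z|=1$.*
3. *$w$ is a limit of elliptic weights.*

## 3. A trapezoid with dents on both legs

Let $d,d'$ be unit lattice vectors at an angle of $60^\circ$, and let $e=d'-d$. For $m,N\ge0$, consider the trapezoid with vertices
$$P,\quad Q=P+me,\quad Q+Nd',\quad P+Nd.$$
It is a triangle when $m=0$.

For $1\le y\le N$ and $0\le x\le m+y-1$, let $\triangle(x,y)$ be the unit triangle with vertices $A,A+d,A+d'$, where $A=P+(y-1)d+xe$. Given $I,J\subseteq\{1,\dots,N\}$, remove the dents $\triangle(0,i)$ for $i\in I$ and $\triangle(m+j-1,j)$ for $j\in J$.

Fix generic $\alpha,\beta$ and signs $\epsilon,\epsilon',\epsilon''$. For a lozenge with centre $C$, put
$$p=\alpha+2\langle C-P,d\rangle,\qquad p'=\beta+2\langle C-Q,d'\rangle .$$
Give it weight $\epsilon[p]$, $\epsilon'[p']$ or $\epsilon''[p'-p]$ according as its short diagonal is parallel to $d$, $d'$ or $e$. Let $S_m(I,J)$ be the tiling generating function, taken to be 0 if two dents coincide.

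**Lemma 5.**
$$S_m(I,J)=S_0(I,J)\,
\frac{\prod_{i\in I}\epsilon^m(i)_m(\alpha-m+i)_m\ \prod_{j\in J}\epsilon'^{\,m}(j)_m(\beta-m+j)_m}{\prod_{y=1}^N(y)_m}.\tag{4}$$

*Proof.* Both sides vanish unless $|I|+|J|=N$, so assume this. First let all three signs be $+1$.

**Paths.** Call the $d$-side of $\triangle(x,y)$ the *node* $(x,y)$. The lozenges with sides parallel to $d$ form paths of nodes. In this way tilings correspond to families of disjoint paths from the nodes $(0,i)$, $i\notin I$, to the nodes $(m+j-1,j)$, $j\in J$.

The three lozenges containing $\triangle(x,y)$ play the following roles.

| short diagonal | role | weight |
|---|---|---|
| $d'$-side | step to $(x+1,y)$ | $[\beta-m+x+y]$ |
| $e$-side | step to $(x+1,y+1)$ | $[\beta-\alpha-m+2x-y+1]$ |
| $d$-side | unvisited node with $x\ge1$ | $\nu(x,y)=[\alpha+2y-1-x]$ |

Paths stay in the trapezoid automatically, because $y$ and $x-y$ never decrease.

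Define the weight of a path as the product of its step weights, divided by $\nu$ at each of its nodes, ends included. The weight of a tiling is then the product of its path weights, times
$$W_m=\frac{\prod_{x,y}\nu(x,y)}{\prod_{i\in I}\nu(0,i)}
=W_0\prod_{y=1}^N(\alpha-m+y)_m .\tag{5}$$

The starting points lie on one leg and the end points on the other, so disjoint paths join them in order. The Lindström–Gessel–Viennot theorem gives
$$S_m(I,J)=W_m\det\big(G^{(m)}_{ij}\big)_{i\notin I,\ j\in J},\tag{6}$$
where $G^{(m)}_{ij}$ is the total weight of the paths from $(0,i)$ to $(m+j-1,j)$.

**One path.** Fix $i$, and put
$$a=\beta-m+i-1,\qquad b=\beta-\alpha-m-i,\qquad c=a-b.$$
Let $G(h,k)$ be the total weight of the paths from $(0,i)$ with $h$ steps $(1,0)$ and $k$ steps $(1,1)$. Then $G(0,0)=1/[c]$. For $n=h+k>0$,
$$[c+k-h]\,G(h,k)=[a+h+2k]\,G(h-1,k)+[b+2h+k]\,G(h,k-1),\tag{7}$$
where $G=0$ at negative arguments. We claim that
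$$G(h,k)=\frac{(1)_{n}}{(1)_h(1)_k}\cdot\frac{(a+k+1)_h\,(b+h+1)_k}{(c-h)_{n+1}}.\tag{8}$$

This is correct for $n=0$. The right side of (8) satisfies
$$\frac{G(h-1,k)}{G(h,k)}=\frac{[h][b+h][c-h]}{[n][a+n][b+n]},\qquad
\frac{G(h,k-1)}{G(h,k)}=\frac{[k][a+k][c+k]}{[n][a+n][b+n]},$$
also when $h$ or $k$ is 0. So (7) becomes
$$[n][a+n][b+n][c+k-h]=[h][a+h+2k][b+h][c-h]+[k][a+k][b+2h+k][c+k].$$
This is (1) with $(x,y,z,v)=(\tfrac a2+n,\ \tfrac a2+k,\ \tfrac a2,\ b+h-\tfrac a2)$, which proves (8).

**Dependence on $m$.** We have $G^{(m)}_{ij}=0$ for $j<i$. For $j\ge i$, put $h=m+i-1$ and $k=j-i$ in (8):
$$G^{(m)}_{ij}=\frac{(1)_{m+j-1}\,(\beta-m+j)_{m+i-1}\,(\beta-\alpha)_{j-i}}{(1)_{m+i-1}\,(1)_{j-i}\,(\alpha-m+i)_{m+j}}
=\frac{(j)_m(\beta-m+j)_m}{(i)_m(\alpha-m+i)_m}\;G^{(0)}_{ij}.$$
Take the row and column factors out of (6) and use (5). This gives (4).

**Signs.** Every tiling has $\sum_{j\in J}j-\sum_{i\notin I}i$ steps $(1,1)$, which does not depend on $m$. It has $\sum_{i\notin I}(m+i-1)$ steps $(1,0)$, which is $m|J|$ more than for $m=0$. The total number of lozenges is $mN$ more than for $m=0$, so the number of the remaining kind is $m|I|$ more. General signs therefore contribute $\epsilon^{m|I|}\epsilon'^{\,m|J|}$. ∎

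## 4. Proofs of Theorem 1 and its corollaries

### Proof of Theorem 1

We may assume that $Z$ consists of segments $(s,i)$ with $i\le\min(N_{s-1},N_s)$ and avoids $\mathcal U\cup\mathcal D$. Otherwise both sides vanish.

**Sectors.** Let $\Sigma_s$ be the part of the plane outside $T$, between $\rho_s$ and $\rho_{s+1}$, and within $N_s$ rows of $T$.

In $R$, the piece $\Sigma_s$ is a triangle for odd $s$, and a trapezoid with short side $m$ for even $s$. In $R'$ the parities are exchanged. In both regions, the dents in odd sectors point down and those in even sectors point up.

The centre $O$ projects onto the midpoint of each side of $T$. So, in both regions, the initial point $P_s$ of $\rho_s$ satisfies
$$2\langle P_s-O,d_s\rangle=m.$$
This has two consequences.

(a) A lozenge with short diagonal parallel to $d_s$, in a given position relative to $\rho_s$, has the same weight in both regions.

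(b) Write $d_s=\epsilon e_r$ and $d_{s+1}=-\epsilon e_{r'}$. Recall that $[x]$ is odd and $U_1+U_2+U_3=0$. Hence, in both regions, $\Sigma_s$ carries the weight of Section 3 with
$$d=d_s,\quad d'=d_{s+1},\quad \alpha=\epsilon u_r+m,\quad \beta=-\epsilon u_{r'}+m,$$
and signs $(\epsilon,-\epsilon,\epsilon)$. The factors attached to $i$ and $j$ in (4) are then exactly $\phi_s(i)$ and $\phi_{s+1}(j)$.

**Corners.** The part of $H$ in sector $s$ is $\Sigma_s$ with at most two corner triangles cut off. Their sides are $\max(0,N_s-N_{s-1})$ along $\rho_s$, and $\max(0,N_s-N_{s+1})$ along $\rho_{s+1}$. They do not overlap.

Restore each corner triangle, and instead place dents on all of its segments along the ray. These *corner dents* force the rest of that triangle to be filled by lozenges whose short diagonals are parallel to the ray. By (a), the total weight $W$ of all these forced lozenges is the same for $R$ and $R'$.

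(If $N_s>N_{s-1}+N_{s+1}$, sector $s$ would get more than $N_s$ corner dents, so there would be no tilings. This justifies the assumption in Section 2.2.)

**Comparison.** Each crossing lozenge in $Z$ acts as one more dent in each of its two sectors. Once $Z$ is fixed, the six sectors are tiled independently. So $W\cdot M(R;Z)$ equals the weight of the crossing lozenges times the six sector generating functions, and likewise for $R'$. By (a), the crossing lozenges have equal weights in the two regions.

By (b) and Lemma 5, passing from $R$ to $R'$ multiplies the generating function of an odd sector $s$ by
$$\prod_{\text{dents of }\Sigma_s}\phi\ \Big/\ \prod_{y=1}^{N_s}(y)_m .$$
For an even sector it divides by this expression.

Each ray separates an odd sector from an even one, so the factors from $Z$ cancel. The dents $\mathcal U,\mathcal D$ give the second quotient in (3). The corner dents on $\rho_s$ give
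$$\prod_{i=1}^{N_{\rm odd}}\phi_s(i)\Big/\prod_{i=1}^{N_{\rm even}}\phi_s(i),$$
where $N_{\rm odd}$ and $N_{\rm even}$ belong to the two sectors adjacent to $\rho_s$. Together with the factors $(y)_m$, these six quotients make up $\Omega_1\Omega_3\Omega_5/(\Omega_0\Omega_2\Omega_4)$. ∎

### Proof of Corollary 2

Let $x\in X\setminus Y$, and take the dent at $x$ as $T$. Then $m=1$ and
$$(N_0,\dots,N_5)=(L-x,\ k-1,\ x-1,\ x-1,\ l,\ L-x).$$
The inequalities on the $N_s$ hold, because an admissible $Z$ forces $1\le k\le L$ and $l\le L-1$. The parameters at the centre of $T$ are $(u_1+2x-1,\ u_2-x+1,\ u_3-x)$.

The flipped region is $V_{k-1,l+1}(X\setminus x,Y\cup x)$. Its parameters at the left end of its baseline are $(u_1,u_2+1,u_3-1)$, whatever $x$ is. Write $M^+$ for generating functions with these parameters.

A dent at position $j$ has $\phi=[\,|j-x|\,][u_1+x+j-1]$. Apply Theorem 1 and sum over the crossings of the four slanted rays. This gives
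$$\frac{M^+(V_{k-1,l+1}(X\setminus x,Y\cup x);Z)}{\Delta(X\setminus x)\Delta(Y\cup x)}
=g(x)\,\frac{M(V_{k,l}(X,Y);Z)}{\Delta(X)\Delta(Y)},\tag{9}$$
where $g(x)$ is the quotient of the $\Omega_s$:
$$g(x)=\frac{(1)_{k-1}(u_2-x+2)_{k-1}(u_3-x-k+1)_{k-1}}{(1)_l\,(u_2-x-l+1)_l\,(u_3-x+1)_l}\cdot
\frac{(u_3-x+1)_{x-1}(u_2-L+1)_{L-x}}{(u_2-x+2)_{x-1}(u_3-L)_{L-x}}.$$
Cancelling factors gives $g(x)/g(x+1)=\gamma(x+1)/\gamma(x)$. So $g\gamma$ is constant.

Now exchange $x$ with some $y\in Y\setminus X$ to get $(X',Y')$. Flipping $y$ in $(X',Y')$ produces the same left side in (9) as flipping $x$ in $(X,Y)$. This proves invariance under one exchange, and every shuffle is a sequence of exchanges. ∎

If $R_1$ and $R_2$ are related by a shuffle, Corollary 2 gives
$$M(R_2;Z)\,M(R_1;\tilde Z)=M(R_2;\tilde Z)\,M(R_1;Z)\tag{10}$$
for all admissible $Z,\tilde Z$. This identity is gauge invariant and polynomial in the weights. It therefore holds for every limit of elliptic weights.

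### Proof of Corollary 3

By (10) and positivity, $M(R_2;Z)=K\,M(R_1;Z)$ for all $Z$, with $K=M(R_2)/M(R_1)$.

Let $Z$ be symmetric, and let $F_i$ be the generating function of the upper half of $R_i$ with extra dents at $Z$. Then $M(R_i;Z)=w(Z)F_i^2$.

A symmetric tiling is determined by its upper half. So $Z$ contributes $\sqrt{w(Z)}\,F_i=\sqrt{M(R_i;Z)}$ to $M_\odot(R_i)$. Summing over symmetric $Z$ gives $M_\odot(R_2)=\sqrt K\,M_\odot(R_1)$. ∎

## 5. Proof of Theorem 4

Identity (10) shows that condition 3 implies condition 1, which clearly implies condition 2. We assume condition 2 and prove condition 3.

### Step 0. Setup

Put $w$ in normal form. Write $(n,t)$ for the point $(n/2,\,t\sqrt3/2)$, with the origin at the midpoint of a horizontal edge. The horizontal edges on row $t$ have midpoints $(n,t)$ with $n\equiv t\pmod2$. Let $w_t(n)$ be the weights of the corresponding vertical lozenges. At a lattice vertex $(n,t)$,
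$$\kappa(n,t)=w_t(n+1)/w_t(n-1).$$

The operator
$$(D_tf)(n)=\frac{f(n+1)-f(n-1)}{w_{t+1}(n)}$$
maps functions on the edges of row $t$ onto functions on the edges of row $t+1$. Its kernel consists of the constants.

Choose functions with $f^t_1=1$ and $D_tf^t_{i+1}=f^{t+1}_i$. Let $E^t_k$ be the span of $f_1^t,\dots,f_k^t$. Then $\dim E^t_k=k$ and $D_tE_{k+1}^t=E_k^{t+1}$.

The trapezoid above row $t$ with dents $n_1<\dots<n_k$ has generating function
$$F(\{n_1,\dots,n_k\})=\det\big(f_i^t(n_j)\big).$$
Indeed, the vertical lozenges on row $t+1$ form an arbitrary set $A$ of $k-1$ positions interlacing the dents. So $F$ is the sum over $A$ of $\prod_{n\in A}w_{t+1}(n)$ times the generating function above row $t+1$ with dents $A$. Subtracting consecutive columns gives the same recursion for the determinant.

Put $\zeta_t=f^t_2$. For $x<y$, the trapezoids above and below row $t$ with dents $x,y$ have generating functions
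$$\zeta_t(y)-\zeta_t(x)\qquad\text{and}\qquad F^-(\{x,y\})=\zeta_{t-2}(y)-\zeta_{t-2}(x).$$
By nondegeneracy, each $\zeta_t$ is injective. In particular, no two neighbouring weights in a row sum to zero, so $\kappa\ne-1$ everywhere.

### Step 1. The spaces $E^t_k$ consist of rational functions

Fix $t$ and $k\ge2$. For a $k$-set $A$ on row $t$, put
$$\Lambda(A)=F(A)\Big/\prod_{\{x,y\}\subseteq A}F^-(\{x,y\})\ \neq 0 .$$
Apply condition 2 with $X=S\cup\{x\}$, $Y=\{y\}$ and $Z=\{z\}$, where $|S|=k-2$, exchanging $x$ and $y$. It says that
$$\Lambda(S\cup\{x,z\})\big/\Lambda(S\cup\{y,z\})$$
does not depend on $z$.

Changing one element at a time, we see that $\Lambda(A\cup x)/\Lambda(A\cup y)$ is the same for all $(k-1)$-sets $A$ avoiding $x$ and $y$. The ratios for $(x,y)$ and $(y,z)$ multiply to the ratio for $(x,z)$, so they have the form $\lambda(x)/\lambda(y)$. It follows that $\Lambda(A)$ is a constant times $\prod_{n\in A}\lambda(n)$.

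By the Vandermonde formula, the spaces $E_k^t$ and $\{\lambda\cdot p(\zeta_{t-2}):\deg p<k\}$ have proportional maximal minors. Hence they are equal. The case $k=2$ shows that
$$\zeta_t\text{ is a Möbius transform of }\zeta_{t-2}.\tag{11}$$

Define $z_n$ by applying one Möbius map to $\zeta_0(n)$ for even $n$, and another to $\zeta_1(n)$ for odd $n$. By (11), each $E_k^t$ is a fixed function times the polynomials of degree $<k$ in $z_n$. Since $1\in E^t_k$,
$$E_k^t=\big\{\,n\mapsto p(z_n)/Q_k^t(z_n)\ :\ \deg p<k\,\big\}$$
for a polynomial $Q^t_k$ that does not vanish at any $z_n$ with $n\equiv t\pmod 2$.

We choose the points that the two Möbius maps send to $\infty$ outside a countable set. This makes all $z_n$ finite and gives every $Q_k^t$ degree exactly $k-1$. The $z_n$ of each parity are distinct.

### Step 2. A biquadratic curve

For odd $n$ and $0\le j\le3$, put
$$\mu_j=D_0\big(z^j/Q_4^0(z)\big)(n)=c_+z_{n+1}^j+c_-z_{n-1}^j ,$$
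where $c_\pm\ne0$ depend on $n$ but not on $j$. Then
$$\det\begin{pmatrix}\mu_0&\mu_1&\mu_2\\ \mu_1&\mu_2&\mu_3\\ 1&\xi&\xi^2\end{pmatrix}
=c_+c_-(z_{n+1}-z_{n-1})^2(\xi-z_{n-1})(\xi-z_{n+1}).$$

Each $\mu_j$ lies in $E^1_3$, so it is a rational function of $\eta=z_n$. Clear denominators and remove any factor that depends on $\eta$ alone. We obtain a polynomial $B(\xi,\eta)$, of degree 2 in $\xi$, such that for every odd $n$
$$B(\xi,z_n)\ \text{ is a nonzero multiple of }\ (\xi-z_{n-1})(\xi-z_{n+1}).$$

Since $z_{n-1}\neq z_{n+1}$, the polynomial $B$ is square-free. For each odd $n$, every irreducible factor of $B$ vanishes at one of the two points $(z_{n\pm1},z_n)$. So every factor vanishes at infinitely many points of the set
$$\Pi=\{(z_{n\pm1},z_n): n\text{ odd}\}.$$

The same argument with $D_1$ gives a square-free polynomial $B'$, of degree 2 in $\eta$, with no factor that depends on $\xi$ alone. For even $n$, the roots of $B'(z_n,\cdot)$ are $z_{n\pm1}$. So $B'$ also vanishes on $\Pi$, and each of its factors vanishes at infinitely many points of $\Pi$.

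By Bézout's theorem, $B$ and $B'$ have the same irreducible factors, so they are proportional. Thus $B=0$ is a curve of bidegree $(2,2)$ in $\mathbb P^1\times\mathbb P^1$ that contains no fibre of either projection.

Call a sequence $(y_n)_{n\in\mathbb Z}$ in $\mathbb P^1$ a *chain* if $y_{n-1},y_{n+1}$ are the two roots of $B(\cdot,y_n)$ for odd $n$, and of $B(y_n,\cdot)$ for even $n$. Roots are counted in $\mathbb P^1$ with multiplicity. The sequence $(z_n)$ is a chain.

Every point of the curve extends to a unique chain. Each term depends continuously on $B$ and on that point, because the second root of a nonzero binary quadratic form depends continuously on the form and the first root.

### Step 3. The weights on rows 1 and 2

Since $E^0_2\subset E^0_3$, we may write
$$Q^0_2=\xi-a,\qquad Q^0_3=(\xi-a)(\xi-b),\qquad Q_2^1=\eta-a' .$$
The function $D_0\big(1/(z-a)\big)$ is a nonzero constant. Hence $w_1(n)$ is proportional to
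$$\frac{z_{n+1}-z_{n-1}}{(z_{n+1}-a)(z_{n-1}-a)} .$$
The same holds for $w_2(n)$, with $a'$ in place of $a$.

It follows that $D_0\big(1/Q_3^0(z)\big)(n)$ is proportional to
$$\frac{a+b-z_{n+1}-z_{n-1}}{(b-z_{n+1})(b-z_{n-1})}=\frac{C(z_n)}{B(b,z_n)},\qquad
C(\eta)=\frac{B(a,\eta)-B(b,\eta)}{a-b}.$$
If $a=b$, read $C$ as $\partial_\xi B(a,\eta)$.

This function is a nonconstant element of $E_2^1$. So $C(\eta)/B(b,\eta)$ has degree one, with its pole at $a'$. Therefore the binary quadratic forms $C$ and $B(b,\cdot)$ share a root $c\in\mathbb P^1$, and the roots of $B(b,\cdot)$ are $c$ and $a'$. The equations $C(c)=B(b,c)=0$ say that the roots of $B(\cdot,c)$ are $a$ and $b$.

So $a,c,b,a'$ are consecutive terms of a chain, which we index as $y_4,y_5,y_6,y_7$. For $t=1,2$ we have shown that
$$w_t(n)\ \propto\ \frac{z_{n+1}-z_{n-1}}{(z_{n+1}-y_{3t+1})(z_{n-1}-y_{3t+1})},\tag{12}$$
where $\propto$ hides a factor independent of $n$.

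### Step 4. Elliptic parametrization

Suppose first that the curve is smooth. Then it has genus one, and both projections have degree two. So it has a parametrization
$$\xi=\tau_0\big(\wp(s)\big),\qquad \eta=\tau_1\big(\wp(s+\delta/2)\big),$$
with Möbius maps $\tau_0,\tau_1$ and $\delta\ne0$.

Since $\wp$ is even, the chains are the sequences $\tau_{n\bmod2}\big(\wp(s_0+n\delta/2)\big)$. Applying one Möbius map to all entries of (12) changes it only by a factor independent of $n$. So in (12) we may substitute
$$z_n=\wp\big(\delta(u+n)/2\big),\qquad y_{3t+1}=\wp\big(\delta(v+3t)/2\big)$$
for suitable $u,v$.

Now use $\wp(x)-\wp(y)=-\sigma(x+y)\sigma(x-y)/(\sigma(x)^2\sigma(y)^2)$. The right side of (12) becomes proportional to
$$\frac{[U_1]}{[U_2\pm\frac12]\,[U_3\pm\frac12]},\tag{13}$$
where
$$U_1=u+n,\qquad U_2=\frac{-u-n+v+3t}2,\qquad U_3=\frac{-u-n-v-3t}2 .$$
These are the functions $U_r$ of Section 2.1, with $u_1=u$ and $u_2=(v-u)/2$. The ratio of the values of (13) at $n+1$ and $n-1$ is exactly (2). (Formula (13) is the form in which the weight appears in [1, 2].)

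Now let $B$ be arbitrary. Smooth curves are dense among the curves of bidegree $(2,2)$, so choose smooth ones with $B^{(j)}\to B$. Since the curve $B=0$ contains no fibre, continuity of roots gives points on these curves that converge to $(z_0,z_1)$ and to $(y_0,y_1)$. After a further small perturbation, their parameters $(\delta,u,v)$ are generic.

The resulting chains converge termwise to $(z_n)$ and $(y_n)$. In the limit, every difference in (12) is finite and nonzero. We have thus found generic elliptic weights whose ratios $\kappa^{(j)}$ converge to $\kappa$ at every vertex of rows 1 and 2.

### Step 5. Two rows determine the rest

Let $p_1,p_2,p_3$ be the weights of three consecutive vertical lozenges on row $t+1$, the middle one on the edge $(P,P+e_1)$. Then
$$\big(1+\kappa(P)\big)\big(1+\kappa(P+e_1)^{-1}\big)=\frac{(p_1+p_2)(p_2+p_3)}{p_1p_3}.$$
This is a cross-ratio of four consecutive values of $\zeta_t$. By (11), it is unchanged when $P$ moves vertically by two rows, that is, by $e_2-e_3$.

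This conclusion is gauge invariant. Both condition 2 and the definition of $\kappa$ are invariant under rotation by $120^\circ$. Rotating, we get, with $P'=P+e_1-e_3$,
$$\big(1+\kappa(P)\big)\big(1+\kappa(P+e_2)^{-1}\big)=\big(1+\kappa(P')\big)\big(1+\kappa(P'+e_2)^{-1}\big).\tag{14}$$

If $P$ lies on row $t$, the four vertices in (14) lie on rows $t,\ t+1,\ t+1,\ t+2$. All four factors are finite and nonzero. So (14) determines $\kappa$ on row $t+2$ continuously from rows $t$ and $t+1$. Likewise it determines $\kappa$ on row $t$ from rows $t+1$ and $t+2$.

Generic elliptic weights are nondegenerate and satisfy condition 2, so each $\kappa^{(j)}$ also satisfies (14). By induction upwards and downwards from rows 1 and 2, we get $\kappa^{(j)}\to\kappa$ at every vertex. Hence $w$ is a limit of elliptic weights. ∎

## References

1. D. Betea, *Elliptically distributed lozenge tilings of a hexagon*, SIGMA 14 (2018), 032.
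2. A. Borodin, V. Gorin, E. M. Rains, *q-Distributions on boxed plane partitions*, Selecta Math. 16 (2010); arXiv:0905.0679.
3. S. H. Byun, *Three product formulas for ratios of tiling counts of hexagons with collinear holes*, arXiv:1906.04532.
4. S. H. Byun, *A short proof of two shuffling theorems for tilings and a weighted generalization*, arXiv:1906.04533.
5. S. H. Byun, *Lozenge tilings of hexagons with holes on three crossing lines*, arXiv:2008.00591.
6. M. Ciucu, *Centrally symmetric tilings of fern-cored hexagons*, arXiv:1906.02951.
7. M. Ciucu, T. Lai, R. Rohatgi, *Tilings of hexagons with a removed triad of bowties*, arXiv:1909.04070.
8. D. Condon, *Lozenge tiling function ratios for hexagons with dents on two sides*, Electron. J. Combin. 27 (2020).
9. M. Fulmek, *A simple explanation for the "shuffling phenomenon" for lozenge tilings of dented hexagons*, arXiv:1912.00236.
10. T. Lai, *Ratio of tiling generating functions of semi-hexagons and quartered hexagons with dents*, arXiv:2006.10900.
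11. T. Lai, *Snowflake q-flipping*, arXiv:2611.11406.
12. T. Lai, R. Rohatgi, *A shuffling theorem for lozenge tilings of doubly-dented hexagons*, arXiv:1905.08311.
13. A. P. Magnus, *Elliptic hypergeometric solutions to elliptic difference equations*, SIGMA 5 (2009).
14. H. Rosengren, *Selberg integrals, Askey–Wilson polynomials and lozenge tilings of a hexagon with a triangular hole*, J. Combin. Theory Ser. A 138 (2016), 29–59.
15. M. Schlosser, *Elliptic enumeration of nonintersecting lattice paths*, J. Combin. Theory Ser. A 114 (2007); arXiv:math/0602260.
16. V. P. Spiridonov, A. S. Zhedanov, *Elliptic grids, rational functions, and the Padé interpolation*, Ramanujan J. 13 (2007), 285–310.
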